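\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,total={15cm,23.7cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCAzero}{\mathsf{RCA}_0}
\newcommand{\WKLzero}{\mathsf{WKL}_0}
\newcommand{\ACAzero}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\FIPPtwo}{\mathsf{FIPP}_2}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\FRT}{\mathsf{FRT}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

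\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the compactness in Ramsey-type principles\\ and their ``finitary'' versions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaspar and Kohlenbach used weak K\"onig's lemma $\WKL$ to derive a ``finitary'' infinite pigeonhole principle, in the style of Tao, from the infinitary one. Pelupessy did the same for Ramsey's theorem and asked whether $\WKL$ is required. We show that for pairs some compactness is required, but not all of it: the ``finitary'' principle $\FRT^2_2$ lies strictly between $\RT^2_2$ and $\RT^2_2+\WKL$.

The upper separation is an instance of a general theorem. Say that a problem is of Ramsey type if its solutions are sought inside an arbitrary infinite set and remain solutions when they are thinned out. We prove that such a problem admits PA avoidance if and only if it admits cone avoidance. We assume neither a bound on the dimension nor any definability. It follows that all Ramsey-type consequences of $\WKLzero+\RT^2$ hold in a single $\omega$-model in which even weak weak K\"onig's lemma fails. In particular $\WKLzero$, unlike $\ACAzero$, cannot be axiomatized by Ramsey-type sentences.
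\end{abstract}

\section{Introduction}

Tao \cite{Tao} passes from an infinitary principle to a ``finitary'' one by a compactness argument. Gaspar and Kohlenbach \cite{GK} asked how faithful this passage is, and proposed to measure it in reverse mathematics. For the infinite pigeonhole principle $\IPP$ and their finitization $\FIPPtwo$ they showed that $\FIPPtwo\to\IPP$ is provable in $\RCAzero$ and that the converse is provable in $\WKLzero$. The uniform boundedness principle which they use for the converse is equivalent to $\WKL$. Pelupessy \cite{Pelupessy} obtained the same two implications for Ramsey's theorem $\RT^d_k$ and its finitization $\FRT^d_k$, and asked whether $\WKL$ is required. For $d\ge 3$ it is not, because $\RT^d_2$ then implies $\ACAzero$. For pairs the question has, to our knowledge, remained open.

Behind it lies a broader one: how much compactness can a Ramsey-type principle contain? Seetapun \cite{SS} proved that $\RT^2_2$ admits cone avoidance and so does not imply $\ACAzero$. This says nothing about $\WKL$, which admits cone avoidance itself. Only seventeen years later did Liu \cite{Liu12} show that $\RT^2_2$ admits PA avoidance and so does not imply $\WKL$. His method was extended to weak weak K\"onig's lemma $\WWKL$ in \cite{Liu15}, and to the free set, thin set and rainbow Ramsey theorems in \cite{PateyThesis}. Patey \cite{PateyRL} characterized cone avoidance for the statements given by forbidden patterns in colorings of a fixed dimension, and asked about PA avoidance. These results do not cover finitizations. There the coloring is only known to lie in a $\Pi^0_1$ class, all of whose members may have PA degree, and whether a finite set is acceptable depends on all its elements at once.

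In this paper we show that Liu's property follows from Seetapun's for \emph{every} problem of Ramsey type. The proof uses just two features of Ramsey's theorem: one can ask for a solution inside any infinite set, and an infinite subset of a solution is a solution. Its core is the following statement, which mentions no problem at all (theorem \ref{thm:core}).
\begin{quote}
There are a set $Z$ not of PA degree and an infinite set $X\le_T Z$ such that every infinite $H\subseteq X$ either computes $\emptyset'$ together with $Z$, or has an infinite subset which is not of PA degree.
\end{quote}
From it we obtain that cone avoidance, PA avoidance and avoidance of diagonally noncomputable functions with a given computable bound are the same property of Ramsey-type problems (theorem \ref{thm:main}). Hence no set of Ramsey-type sentences axiomatizes a theory between $\RCAzero+\WWKL$ and $\WKLzero+\RT^2$, and the finitization of a principle with cone avoidance never implies $\WWKL$ (corollary \ref{cor:model}).

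One might now expect the use of $\WKL$ in finitizing $\RT^2_2$ to be removable. It is not. We construct an $\omega$-model of $\RT^2+\WWKL$ in which $\FRT^2_2$ fails (theorem \ref{thm:counter}). Together the two results answer Pelupessy's question for pairs.

In the diagram below, $\mathsf{R}$ is the set of Ramsey-type consequences of $\WKLzero+\RT^2$. Solid arrows are implications over $\RCAzero$, and the crossed arrows are the implications that we refute in $\omega$-models.
\begin{equation*}
\xymatrix@C=38pt@R=28pt{
\WKLzero+\RT^2 \ar[r]\ar[d] & \mathsf{R} \ar[r]\ar@{-->}[dl]|{\times} & \FRT^2_2 \ar[r] & \RT^2_2\\
\WWKL & & & \RT^2+\WWKL \ar[u]\ar@{-->}[ul]|{\times}
}
\end{equation*}

\section{Definitions}

In this section we describe the finitization of a combinatorial principle, and then say what we mean by Ramsey type and by avoidance. For the subsystems of second order arithmetic we refer to \cite{Simpson}. We write $\RT^2$ for Ramsey's theorem for pairs and any finite number of colors, and $\WWKL$ for the restriction of $\WKL$ to trees of positive measure.

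As in \cite{GK}, we put $[k]=\{0,\dots,k\}$. The letters $A,\rho,\sigma$ denote finite subsets of $\N$, which we identify with their canonical codes. We write $\rho<Y$ if every element of $\rho$ is below every element of $Y$, and $X\subseteq^*Y$ if $X\setminus Y$ is finite. ``Almost all'' means all but finitely many.

\begin{definition}[\cite{GK}]
A function $F$ from finite sets to numbers is \emph{asymptotically stable}, written $F\in AS$, if $F(A_m)$ is eventually constant for every sequence $A_0\subseteq A_1\subseteq\cdots$ whose union exists.
\end{definition}

\begin{definition}\label{def:local}
Let $f$ range over colorings of the finite subsets of $\N$ with colors in $[n]$, and let $f|k$ be the restriction of $f$ to the subsets of $[k]$. A \emph{local property} is a primitive recursive relation ``$A$ is good for $f$'' between $A$ and $f|\max A$ which, provably in $\RCAzero$, holds for $A=\emptyset$ and passes from $A$ to its subsets. An infinite set is \emph{good} if all its finite subsets are. A local property gives rise to three principles.
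\begin{enumerate}
\item $\Pp$: for all $n$ and $f$, every infinite set $X$ has an infinite subset that is good for $f$.
\item The \emph{finitization} $\FP$: for all $n$, all infinite $X$ and all $F\in AS$ there is a $k$ such that every coloring of the subsets of $[k]$ with colors in $[n]$ has a good set $A\subseteq X\cap[k]$ with $|A|>F(A)$.
\item $\Pp^*$: let $T$ be an infinite tree whose $k$-th level consists of colorings of the subsets of $[k]$ with colors in $[n]$, ordered by restriction. Then every infinite set $X$ has an infinite subset $H$ such that, for each $k$, the set $H\cap[k]$ is good for some node on level $k$.
\end{enumerate}
\end{definition}

If ``good'' means that $f$ is constant on the one-element subsets of $A$, then $\FP$ with $X=\N$ is $\FIPPtwo$. If it means that $f$ is constant on the two-element subsets, then $\Pp$ is equivalent to $\RT^2$, and we write $\FRT^2$ for $\FP$. The case $X=\N$, $n=1$ of $\FRT^2$ is the principle $\FRT^2_2$.

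The next proposition is the argument of \cite{GK} and \cite{Pelupessy} in our notation. It also holds with $n$ fixed.

\begin{proposition}\label{prop:sandwich}\mbox{}
\begin{enumerate}
\item $\RCAzero$ proves $\FP\to\Pp$.
\item $\RCAzero$ proves $\Pp^*\to\FP$.
\item $\WKLzero$ proves $\Pp\to\Pp^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
1.~Suppose that no infinite subset of $X$ is good for $f$. Put $F(A)=|A|$ if $A$ is a good subset of $X$, and $F(A)=0$ otherwise. A nested sequence with finite union is eventually constant. If the union is infinite, then it has a finite subset that is not a good subset of $X$, so $F$ is eventually $0$. Thus $F\in AS$, and the colorings $f|k$ refute $\FP$.

2.~If $\FP$ fails for $n$, $X$ and $F$, then the counterexamples for the various $k$ form an infinite tree. The set $H$ given by $\Pp^*$ satisfies $F(H\cap[k])\ge|H\cap[k]|$ for all $k$. This contradicts $F\in AS$.

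3.~The tree is bounded, so it has a path. Apply $\Pp$ to this path.
\end{proof}

\begin{definition}\mbox{}
\begin{enumerate}
\item A class of infinite subsets of $\N$ is \emph{hereditary} if it is closed under taking infinite subsets.
\item A \emph{Ramsey-type problem} is given by an arbitrary hereditary class $\calH_I$ for each set $I$. Its \emph{instances} are the pairs $(I,X)$ with $X$ infinite, and the \emph{solutions} of $(I,X)$ are the subsets of $X$ that belong to $\calH_I$.
\item A \emph{Ramsey-type sentence} is a sentence
\[
\forall I\ \forall X\text{ infinite}\ \exists H\subseteq X\text{ infinite}\ \ \psi(I,H),
\]
where $\psi$ is arithmetical and defines a hereditary class for each $I$. We identify it with the corresponding problem.
\end{enumerate}
\end{definition}

Arithmetical conditions on $I$ can be absorbed into $\psi$. So $\Pp$ and $\Pp^*$ are Ramsey-type sentences. So are the versions inside a given infinite set of cohesiveness, of the Erd\H{o}s--Moser theorem, and of the Ramsey, free set, thin set and rainbow theorems in any finite dimension or on the Schreier barrier. In particular $\ACAzero$ is axiomatized over $\RCAzero$ by one Ramsey-type sentence, namely $\RT^3_2$.

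\begin{definition}
Let $h:\N\to\N$ be computable with $h(n)\ge2$ for all $n$. A function $g$ is $\DNC_h$ \emph{relative to} $O$ if for all $n$ we have $g(n)<h(n)$ and $g(n)\ne\varphi^O_n(n)$. (The inequality counts as true if $\varphi^O_n(n)$ diverges.)
\begin{enumerate}
\item A problem admits \emph{cone avoidance} if, whenever $C\not\le_TZ$, every $Z$-computable instance has a solution $H$ with $C\not\le_TZ\oplus H$.
\item A problem admits \emph{$\DNC_h$ avoidance} if, whenever $O\le_TZ$ and $Z$ computes no function that is $\DNC_h$ relative to $O$, every $Z$-computable instance has a solution $H$ such that $Z\oplus H$ computes no such function either.
\end{enumerate}
\end{definition}

The sets that compute a two-valued $\DNC$ function are exactly those of PA degree, so for $h=2$ the second property is \emph{PA avoidance}. For $h(n)=2^{n+2}$ the $\DNC_h$ functions, written in binary, are the paths of a computable tree of measure at least $1/2$. So every $\omega$-model of $\RCAzero+\WWKL$ contains one of them.

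We quote three theorems. The problem $\WKL$ admits cone avoidance \cite{JS}, and so does $\RT^2$ \cite{SS}. If $C\not\le_TZ$, then there is an $O\ge_TZ$ with $O'\le_TC\oplus O$ (the relativized Posner--Robinson theorem \cite{PR}).

\section{Technical lemmas}\label{sec:tech}

From now on we argue in ordinary mathematics, not in a subsystem. In this section we fix our conventions and prove the lemmas that let us shrink an infinite set without computing a $\DNC_h$ function. Lemma \ref{lem:fusion} takes limits of such steps. Lemma \ref{lem:ultra} provides an ultrafilter that we use twice, first for Liu's theorem and then in section \ref{sec:counter}. Lemma \ref{lem:blocks} builds infinite sets out of prescribed finite blocks.

Fix $h$. A set is \emph{weak} if it computes no function that is $\DNC_h$ relative to $\emptyset$. The empty set is weak, and no weak set computes $\emptyset'$.

We only consider Turing functionals $\Phi$ that give values below $h(n)$ on input $n$, and that converge on $n$ only if they converge on all smaller inputs. This is no loss when computing $\DNC_h$ functions. A computation $\Phi^{Z\oplus A}(n)$ with $A$ finite may only query $A$ at numbers up to $\max A$, so it persists when larger elements are added to $A$. When $\Phi$ and $Z$ are understood, we say that $A$ \emph{converges at} $n$ if $\Phi^{Z\oplus A}(n)$ does, and that $A$ \emph{errs} if $\Phi^{Z\oplus A}(n)$ and $\varphi_n(n)$ converge to the same value for some $n$. Both properties are $Z$-c.e. An infinite set $G$ \emph{defeats} $\Phi$ if some initial segment of $G$ errs, or if there is an $n$ at which no initial segment converges. If $G$ defeats every $\Phi$, then $Z\oplus G$ is weak. We use the same words for finite sequences and functions as oracles.

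A \emph{family} is a set of finite sets. A set $Y$ \emph{avoids} a family if no member of the family is a subset of $Y$.

Let $\mu(x)$ be the least stage $y\ge x$ at which the standard enumeration of $\emptyset'$ is correct on $[x]$. Then $\mu$ is nondecreasing, the relation $y\le\mu(x)$ is c.e., and every function above $\mu$ computes $\emptyset'$. A finite set $\rho$ is \emph{small} if it is empty or $\max\rho\le\mu(\min\rho)$. Being small is a c.e.\ property.

\begin{lemma}\label{lem:search}\mbox{}
\begin{enumerate}
\item Let $Y$ be weak and let $Q$ be a $Y$-c.e.\ set of pairs $(n,o)$ with $o<h(n)$ and $o\ne\varphi_n(n)$. Then there is an $n$ with $(n,o)\notin Q$ for all $o$. In particular, if $Z\le_TY$ and no member of a $Y$-c.e.\ family errs, then there is an $n$ at which no member converges.
\item If $\emptyset'\not\le_TY$, then every $Y$-c.e.\ family of nonempty sets with arbitrarily large minima has a small member.
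\end{enumerate}
\end{lemma}

\begin{proof}
1.~Otherwise a search through $Q$ computes a $\DNC_h$ function from $Y$.

2.~Otherwise, given $x$, we find a member $\rho$ with $\min\rho\ge x$, and then $\max\rho>\mu(x)$.
\end{proof}

\begin{definition}
A \emph{state} is a pair $s=(Z_s,X_s)$ where $Z_s$ is weak and $X_s\le_TZ_s$ is infinite. We write $t\le s$ if $Z_s\le_TZ_t$ and $X_t\subseteq^*X_s$.
\end{definition}

When we pass from $s$ to some $t\le s$ in finitely many steps, we tacitly delete finitely many elements so that $X_t\subseteq X_s$.

\begin{lemma}\label{lem:fusion}
Let $s_0\ge s_1\ge\cdots$ be states and let $B$ be any set. Then there is a state $t$ below all $s_j$ such that $B$ is $\Delta^0_2(Z_t)$.
\end{lemma}

\begin{proof}
Write $s_j=(Z_j,X_j)$. A number is \emph{$n$-admissible at $i$} if it codes a pair $(x,\tau)$, where $x\ge i$ lies in $X_0\cap\dots\cap X_n$ and $\tau$ is a finite sequence with $\tau(j)=(Z_j(i),B(j))$ for all $j\le n$. Such numbers exist for all $n$ and $i$. For fixed $n$ the relation is $Z_n$-decidable, and it gets stronger as $n$ grows.

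We build a function $g$ by finite extensions. At step $n$, consider the extensions of the current sequence by values that are $n$-admissible at their positions. If one of them errs for the $n$-th functional, pass to it. If none does, then by point 1 of lemma \ref{lem:search} there is an input at which none converges. In either case append one more $n$-admissible value. All later values are $n$-admissible, so $g$ defeats the $n$-th functional.

Thus $g$ is weak. For each $j$ and almost all $i$, the value $g(i)=(x_i,\tau_i)$ is $j$-admissible at $i$. Hence $g$ computes every $Z_j$ and an approximation that converges to $B$. Since $x_i\ge i$, the set $X=\{x_i:i\in\N\}$ is infinite and $g$-computable, and $X\subseteq^*X_j$ for all $j$. Let $t$ consist of the graph of $g$ and of $X$.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $Z$ be any set and let $X\le_TZ$ be infinite. There is a nonprincipal ultrafilter $\calU$ containing $X$ with the following property. If a $Z$-c.e.\ family $W$ is avoided by some member of $\calU$, then there is a $Z$-c.e.\ collection $\calK$ of finite families such that
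\begin{enumerate}
\item $W$ includes no member of $\calK$;
\item every family, of any complexity, that includes no member of $\calK$ is avoided by some member of $\calU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that families $R_1,\dots,R_l$ are \emph{$k$-compatible} if every partition of $X$ into $k$ parts has a part that avoids none of them. By Zorn's lemma there is a maximal collection $\calF$ of $Z$-c.e.\ families which contains $\{\{x\}:x>m\}$ for every $m$, and any finitely many members of which are $k$-compatible for all $k$. Then $X$ is not covered by finitely many sets each of which avoids a member of $\calF$. So there is an ultrafilter $\calU\ni X$ no member of which avoids a member of $\calF$. It is nonprincipal.

If some member of $\calU$ avoids $W$, then $W\notin\calF$. By maximality there are $k$ and $R_1,\dots,R_l\in\calF$ such that $W,R_1,\dots,R_l$ are not $k$-compatible. Let $\calK$ consist of the finite families $D$ such that $D,R_1,\dots,R_l$ are $k$-compatible. By compactness of the space of partitions, $\calK$ is $Z$-c.e. Point 1 is clear. If $R$ includes no member of $\calK$, then by compactness again there is a partition of $X$ into $k$ parts each of which avoids one of $R,R_1,\dots,R_l$. The part that lies in $\calU$ must avoid $R$.
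\end{proof}

The next lemma is Liu's theorem \cite{Liu12,Liu15}. We include a short proof along the lines of \cite{MP}.

\begin{lemma}\label{lem:liu}
For every state $s$ and every coloring $c$ of $\N$ with finitely many colors there is a $t\le s$ such that $c$ is constant on $X_t$.
\end{lemma}

\begin{proof}
Let $Z=Z_s$ and take $\calU$ from lemma \ref{lem:ultra} for $Z$ and $X_s$. We build $G$ with Mathias conditions $(A,Y)$, where $A<Y$ and $Y\in\calU$. We start with $A=\emptyset$ and a set $Y\subseteq X_s$ on which $c$ is constant. It suffices to defeat a given $\Phi$, for then $(Z\oplus G,G)$ will be the required state.

Let $W=\{\rho>A: A\cup\rho\text{ errs}\}$. If no member of $\calU$ avoids $W$, add to $A$ some $\rho\in W$ with $\rho\subseteq Y$. Otherwise take $\calK$ for $W$, and put
\[
R_{n,o}=\{\rho>A:\Phi^{Z\oplus(A\cup\rho)}(n)=o\}.
\]
The set of pairs $(n,o)$ with $o<h(n)$ such that $R_{n,o}$ includes a member of $\calK$ is $Z$-c.e. It contains no pair with $o=\varphi_n(n)$, since then $R_{n,o}\subseteq W$. By point 1 of lemma \ref{lem:search} there is an $n$ such that no $R_{n,o}$ includes a member of $\calK$. So we can shrink $Y$ within $\calU$ to avoid $R_{n,o}$ for all $o<h(n)$. Then no initial segment of $G$ converges at $n$.
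\end{proof}

\begin{lemma}\label{lem:blocks}
Let $s$ be a state and let $\nu:\N\to\N$ be any function.
\begin{enumerate}
\item For every family $\calB$ there is a $t\le s$ for which one of the following holds:
\begin{enumerate}
\item $X_t$ is the union of nonempty members $b_0<b_1<\cdots$ of $\calB$ such that $\nu(\max b_i)<\min b_{i+1}$ for all $i$;
\item there is a $Z_t$-c.e.\ family $\gamma$, disjoint from $\calB$, which is not avoided by $X_u$ for any $u\le t$.
\end{enumerate}
\item There is a $t\le s$ such that for all $x,y\in X_t$, if $y>\mu(x)$, then $y>\nu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.~Suppose that (b) holds for no $t\le s$. We build a set $G\subseteq X_s$ as in (a) with $Z_s\oplus G$ weak. A condition is a pair $(A,t)$, where $A$ is the union of the blocks chosen so far, $t\le s$, and $X_t$ lies above $A$ and above $\nu(\max A)$. Further blocks are taken from $X_t$.

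The family of singletons from $X_t$ is not avoided by any $X_u$ with $u\le t$, so it meets $\calB$. Hence we can always add a block. Given $\Phi$, let $\gamma$ be the $Z_t$-c.e.\ family of the nonempty $\rho\subseteq X_t$ such that $A\cup\rho$ errs. If $\gamma$ meets $\calB$, we add a common member as the next block. Otherwise there is a $u\le t$ such that $X_u$ avoids $\gamma$. By point 1 of lemma \ref{lem:search} there is an $n$ at which no $A\cup\rho$ with $\emptyset\ne\rho\subseteq X_u$ converges, and we pass to $(A,u)$. In both cases $G$ defeats $\Phi$. So (a) holds for the state $(Z_s\oplus G,G)$.

2.~We may assume that $\nu$ is nondecreasing. Apply point 1 to the family of small sets. Case (b) is impossible by point 2 of lemma \ref{lem:search}. In case (a), if $y>\mu(x)$, then $y$ lies in a later block than $x$, and so $y>\nu(x)$.
\end{proof}

\section{Counterexample to $\RT^2_2\leftrightarrow\FRT^2_2$}\label{sec:counter}

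In this section we show that Ramsey's theorem for pairs does not prove its finitization. The obstacle is a \emph{partial} computable coloring of pairs, given by two disjoint c.e.\ graphs. Of the previous section we only need lemma \ref{lem:ultra}.

A \emph{graph} is a set of two-element subsets of $\N$. It is \emph{full} if for almost all $x$ it contains $\{x,y\}$ for almost all $y$. A collection of finite graphs is \emph{thick} if every full graph includes one of its members.

\begin{lemma}\label{lem:simple}
There are disjoint c.e.\ graphs $E_0$ and $E_1$ such that every thick c.e.\ collection has a member included in $E_0$ and a member included in $E_1$.
\end{lemma}

\begin{proof}
Requirement $j=2e+i$, where $i<2$, acts at most once. It waits until the $e$-th c.e.\ collection lists a finite graph all of whose edges lie above $j$ and are not yet in $E_0\cup E_1$. Then it puts this graph into $E_i$. At each stage the least requirement that is ready acts.

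Only requirements $j<x$ add edges at the vertex $x$, so every vertex has finite degree in $E_0\cup E_1$. Hence the pairs above $j$ that are not in $E_0\cup E_1$ form a full graph. If the $e$-th collection is thick, then it has a member included in this graph, and so requirement $j$ acts.
\end{proof}

Fix $E_0$ and $E_1$. Call a set $Z$ \emph{modest} if every thick $Z$-c.e.\ collection has a member included in $E_0$ and a member included in $E_1$. So $\emptyset$ is modest, and every set computable from a modest set is modest.

\begin{lemma}\label{lem:modest}
Let $Z$ be modest.
\begin{enumerate}
\item Every $Z$-computable coloring $f$ of pairs with finitely many colors has an infinite homogeneous set $H$ such that $Z\oplus H$ is modest.
\item The sets $G$ such that $Z\oplus G$ is modest form a class of measure $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let $\calS$ range over the countably many procedures that enumerate a collection of finite graphs from an oracle. For finite oracles we use the convention of section \ref{sec:tech}.

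1.~Take $\calU$ from lemma \ref{lem:ultra} for $Z$ and $\N$. Let $c(x)$ be the color with $\{y:f(x,y)=c(x)\}\in\calU$, and let $v$ be the color with $c^{-1}(v)\in\calU$. We build an infinite $G\subseteq c^{-1}(v)$ with Mathias conditions $(A,Y)$, $Y\in\calU$. After every step we shrink $Y$ so that $f(x,y)=v$ for all $x\in A$ and $y\in Y$. Then for each $x\in G$ we have $f(x,y)=v$ for almost all $y\in G$, so $Z\oplus G$ computes an infinite homogeneous set. It remains to make $Z\oplus G$ modest.

Let $\calS$ and $i<2$ be given. For a graph $V$ put
\[
R_V=\{\rho>A:\calS^{Z\oplus(A\cup\rho)}\text{ has a member included in }V\}.
\]
The family $R_{E_i}$ is $Z$-c.e. If no member of $\calU$ avoids it, we add to $A$ some $\rho\in R_{E_i}$ with $\rho\subseteq Y$. Then $\calS^{Z\oplus G}$ has a member included in $E_i$.

Otherwise take $\calK$ for $R_{E_i}$. Let $\calS^*$ be the collection of the finite graphs $J$ such that $R_J$ includes a member of $\calK$. It is $Z$-c.e., and none of its members is included in $E_i$. As $Z$ is modest, $\calS^*$ is not thick. So some full graph $V$ includes no member of $\calS^*$. Now $R_V$ is the directed union of the $R_J$ with $J\subseteq V$ finite, and hence it includes no member of $\calK$. We can therefore shrink $Y$ within $\calU$ to avoid $R_V$. Then $\calS^{Z\oplus G}$ has no member included in $V$, and so it is not thick.

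2.~Suppose not. Then for some $\calS$ and $i$ the coanalytic class $\calB$ of all $G$ such that $\calS^{Z\oplus G}$ is thick and has no member included in $E_i$ has positive measure. By the Lebesgue density theorem, $\calB$ has relative measure greater than $1/2$ in some basic clopen set. Let $\calS^*$ be the collection of the finite graphs $J$ such that
\[
\{G:\calS^{Z\oplus G}\text{ has a member included in }J\}
\]
has relative measure greater than $1/2$ in this clopen set. Then $\calS^*$ is $Z$-c.e. If $V$ is full, then the displayed classes for finite $J\subseteq V$ form a directed family that covers $\calB$. So $\calS^*$ is thick. If $J\subseteq E_i$, then the displayed class is disjoint from $\calB$, so $J\notin\calS^*$. This contradicts the modesty of $Z$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is an $\omega$-model of $\RCAzero+\RT^2+\WWKL$ in which $\FRT^2_2$ fails.
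\end{theorem}

\begin{proof}
Iterating lemma \ref{lem:modest}, we get an increasing sequence of modest sets that generates an $\omega$-model of $\RCAzero+\RT^2+\WWKL$. Let $H$ be an infinite set in this model. The one-edge graphs inside $H$ form a thick $H$-computable collection. So $H$ contains an edge of $E_0$ and an edge of $E_1$.

Put $F(A)=0$ if $A$ contains an edge of $E_0$ and an edge of $E_1$ that are both enumerated by stage $\max A$, and put $F(A)=|A|$ otherwise. The function $F$ is computable. It is asymptotically stable in the model, because it is eventually $0$ along every nested sequence with infinite union. Given $k$, color a pair from $[k]$ by $1$ if it is in $E_1$ and by $0$ otherwise. A homogeneous set $A$ contains no edge of $E_0$ or no edge of $E_1$, and so $F(A)=|A|$. Hence no $k$ is as required by $\FRT^2_2$.
\end{proof}

\begin{remark}
In \cite{Pelupessy} the definition of $AS$ does not ask that the union exist. In $\omega$-models of $\RCAzero$ the two definitions of $\FRT^2_2$ are equivalent. Indeed, $\FRT^2_2$ for $F$ is the same statement as for the function $F'$ with $F'(A)=0$ if some $\rho\subseteq A$ has $|\rho|>F(\rho)$, and $F'(A)=|A|$ otherwise. If $F\in AS$, then $F'$ is asymptotically stable in Pelupessy's sense, since an infinite c.e.\ set has an infinite computable subset.
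\end{remark}

\section{Colorings from a $\Pi^0_1$ class}\label{sec:tame}

We now turn to the main theorem. In this section we prove a proposition that removes one use of compactness. It finds a weak homogeneous set for some member of a $\Pi^0_1$ class of colorings, although no member of the class need be weak. The hypothesis is that colorings can be made homogeneous in the limit.

\begin{definition}
A \emph{shape} at a state $s$ is a $Z_s$-computable set $\delta$ of sequences $a=(\rho_1,\dots,\rho_l)$ of nonempty finite sets with $l\ge2$ and $\rho_1<\dots<\rho_l$. The \emph{support} of $a$ is $\rho_1\cup\dots\cup\rho_l$. For $t\le s$, a \emph{class at $t$} is a nonempty $\Pi^0_1(Z_t)$ class of colorings $f:\delta\to K$, where $K$ is a finite set.
\begin{enumerate}
\item A set $Y$ is \emph{$v$-homogeneous} for $f$ if $f(a)=v$ whenever the support of $a$ is contained in $Y$.
\item The coloring $f$ is \emph{$v$-stable} on an infinite set $Y$ if for every nonempty finite $A\subseteq Y$ there is an $m\ge\max A$ such that $f(a)=v$ whenever the support of $a$ is contained in $A\cup(Y\setminus[m])$ and meets both $A$ and $Y\setminus[m]$.
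\item The shape $\delta$ is \emph{tame} at $s$ if for every $t\le s$ and every class $\calC$ at $t$ there are $u\le t$, $f\in\calC$ and $v$ such that $X_u$ is $v$-homogeneous for $f$.
\end{enumerate}
\end{definition}

Sets with at most one element are $v$-homogeneous for every $v$, and stability passes to infinite subsets. For finite $\rho$, the colorings for which $\rho$ is $v$-homogeneous form a clopen class, which can be computed from $\rho$, $v$ and $Z_s$.

\begin{proposition}\label{prop:tame}
Let $\delta$ be a shape at $s$. Suppose that for every $t\le s$ and every class $\calD$ at $t$ there are $u\le t$, $f\in\calD$ and $v$ such that $f$ is $v$-stable on $X_u$. Then $\delta$ is tame at $s$.
\end{proposition}

\begin{proof}
Fix $t\le s$ and a class $\calC$ at $t$, and let $Z=Z_t$ be the oracle of all our functionals. A \emph{condition} consists of a state $u\le t$, a class $\calD$ at $u$ with some finite set $K$ of colors, and a finite \emph{stem} $A_v<X_u$ for each $v\in K$. The \emph{candidates} of $v$ are the sets $A_v\cup\rho$, where $\rho\subseteq X_u$ is $v$-homogeneous for some $f\in\calD$. The color $v$ is \emph{alive} if some $f\in\calD$ is $v$-stable on $X_{u'}$ for some $u'\le u$. By hypothesis, every condition has a color that is alive.

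An \emph{extension} of a condition is a condition together with a map that assigns to each new color an old color, its \emph{parent}. We require that every candidate of a new color be a candidate of its parent, and that the parent of a color that is alive be alive. Extensions compose. Lowering the state or shrinking the class gives an extension in which each color is its own parent.

We claim that, given $\Phi$, every condition has an extension in which each color $w$ that is alive has the following two properties. Its stem is longer than that of its parent. Moreover, either its stem errs, or there is an $n$ at which none of its candidates converges. We prove this in two steps.

(a)~We go through the colors $v\in K$ in turn, keeping $K$ fixed. If $v$ is not alive when its turn comes, we skip it. Otherwise we lower the state, which we still call $u$, so that some $f\in\calD$ is $v$-stable on $X_u$.

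Any nonempty $\rho\subseteq X_u$ that is $v$-homogeneous for $f$ can now be \emph{added} to the stem of $v$, as follows. Take $m$ from the stability of $f$ for $\rho$. Replace $A_v$ by $A_v\cup\rho$ and $X_u$ by $X_u\setminus[m]$. Replace $\calD$ by the class of those of its members that give color $v$ to every $a$ whose support meets $\rho$ and is contained in $\rho\cup(X_u\setminus[m])$. This is a $\Pi^0_1(Z_u)$ class and it contains $f$. If $\sigma\subseteq X_u\setminus[m]$ is $v$-homogeneous for a member of the new class, then so is $\rho\cup\sigma$. So we have an extension, and $f$ is still $v$-stable.

First we add a singleton. Next, if there is a $\rho\subseteq X_u$ that is $v$-homogeneous for $f$ and such that $A_v\cup\rho$ errs, we add it (if it is nonempty). If there is none, we replace $\calD$ by the class of those of its members for which there is no such $\rho$. This class is $\Pi^0_1(Z_u)$, because erring is $Z$-c.e., and it contains $f$. Now no candidate of $v$ errs, and we call $v$ \emph{safe}.

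The steps for later colors preserve all this. So at the end every color that is alive has a longer stem than before, and either its stem errs or it is safe.

(b)~Let $(u,\calD,(A_v)_{v\in K})$ be the condition obtained in (a), and say that $K=\{0,\dots,k-1\}$. We build a finite tree of height $k$ whose nodes are labeled by subclasses of $\calD$ that are classes at $u$. The root has label $\calD$. Consider a node on level $v<k$ with label $\calE$. If $v$ is not safe, the node gets one child, with label $\calE$.

If $v$ is safe, then for all $n$ and $o<h(n)$ let $\calE_{n,o}$ be the class of the $f\in\calE$ for which there is no $v$-homogeneous $\rho\subseteq X_u$ with $\Phi^{Z\oplus(A_v\cup\rho)}(n)=o$. These classes are uniformly $\Pi^0_1(Z_u)$. So the set of pairs $(n,o)$ with $\calE_{n,o}=\emptyset$ is $Z_u$-c.e. It contains no pair with $o=\varphi_n(n)$, since $\calE$ is nonempty and $v$ is safe. By point 1 of lemma \ref{lem:search} there is an $n$ such that $\calE_{n,o}\ne\emptyset$ for all $o<h(n)$. We give the node $h(n)$ children, labeled by these classes.

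Let $L$ be the set of leaves, and let $\calE_l$ be the label of the leaf $l$. The new condition has the same state and the set of colors $K^L$. Its class consists of the colorings
\[
a\mapsto(f_l(a))_{l\in L},\qquad\text{where }f_l\in\calE_l\text{ for all }l\in L.
\]
For every $w\in K^L$ there is a node, on level $v$ say, each of whose children leads to a leaf $l$ with $w(l)=v$. Otherwise we could walk up from the root, choosing at each level $v$ a child that leads to no such leaf, and we would reach a leaf $l$ with $w(l)\ne v$ for all $v\in K$. Fix such a node, let $v$ be the parent of $w$, and put $A_w=A_v$.

If a set is $w$-homogeneous for $(f_l)_{l\in L}$, then it is $v$-homogeneous for each $f_l$ with $w(l)=v$, and the same holds for stability. So we have an extension. Suppose that $v$ is safe, and let $n$ be the number chosen at the fixed node. If $A_v\cup\rho$ is a candidate of $w$, then $\rho$ is $v$-homogeneous for a member of $\calE_{n,o}$ for every $o<h(n)$. Hence $A_v\cup\rho$ does not converge at $n$. This proves the claim.

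Now start with the state $t$, the class $\calC$ and empty stems, and apply the claim to all functionals in turn. The colors that are alive in the successive conditions form a finitely branching forest with finitely many roots and with nodes on every level. By K\"onig's lemma it has a path $v_0,v_1,\dots$. The stem of $v_j$ is a candidate of $v_i$ for all $i\le j$. So the stems are initial segments of an infinite set $G\subseteq X_t$, and $G$ defeats every functional. Each stem is $v_0$-homogeneous for some member of $\calC$. By compactness, $G$ is $v_0$-homogeneous for a single member of $\calC$. The state $(Z\oplus G,G)$ is as required.
\end{proof}

\section{Atoms}\label{sec:atoms}

An atom is a family of finite sets that behaves like the family of singletons: it cannot be avoided without computing $\emptyset'$, and Liu's theorem holds for its colorings. In lemma \ref{lem:small} we obtain atoms from tame shapes. In proposition \ref{prop:sum} we show that atoms can be concatenated, with a second atom that depends in an arbitrary way on the member of the first. This closure property takes the place of an induction on the dimension.

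\begin{definition}
An \emph{atom} at a state $s$ is a $Z_s$-c.e.\ family $\beta$ of nonempty small sets with the following properties.
\begin{enumerate}
\item[(A1)] Every infinite $H\subseteq^*X_s$ with $\emptyset'\not\le_TZ_s\oplus H$ contains a member of $\beta$.
\item[(A2)] For every $t\le s$ and every coloring $c$ of $\beta$ with finitely many colors, of any complexity, there is a $u\le t$ such that $c$ is constant on the members of $\beta$ contained in $X_u$.
\end{enumerate}
\end{definition}

Applying (A1) to tails, we see that $H$ contains members of $\beta$ with arbitrarily large minima. This holds in particular for $H=X_s$. If $\beta$ is an atom at $s$ and $t\le s$, then both $\beta$ and the family of its members contained in $X_t$ are atoms at $t$. By lemma \ref{lem:liu}, the singletons form an atom at every state.

\begin{lemma}\label{lem:small}
Let $\delta$ be a tame shape at $s$. Suppose that every infinite $H\subseteq^*X_s$ with $\emptyset'\not\le_TZ_s\oplus H$ contains the support of a member of $\delta$. Then the small supports of members of $\delta$ form an atom at $s$.
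\end{lemma}

\begin{proof}
The family is $Z_s$-c.e. For $H$ as in (A1), the supports contained in $H$ form a $(Z_s\oplus H)$-c.e.\ family with arbitrarily large minima. By point 2 of lemma \ref{lem:search}, one of them is small.

For (A2), let $t\le s$ and let $c$ be a coloring of the small supports with colors in $K$. Extend $c$ to all supports in any way, and view it as a coloring of $\delta$. Let $\calB_v$ be the family of the finite sets that are $v$-homogeneous for $c$. Starting at $t$, apply point 1 of lemma \ref{lem:blocks} with $\nu=\mu$ to each $\calB_v$ in turn. If case (a) occurs for some $v$, then every small subset of the resulting set lies within one block. So all small supports in that set have color $v$, and we are done.

Otherwise we reach a state $u\le t$ and $Z_u$-c.e.\ families $\gamma_v$, disjoint from $\calB_v$, which are not avoided by $X_{u'}$ for any $u'\le u$. Consider the colorings $f:\delta\to K$ such that, for every $v$, no member of $\gamma_v$ is $v$-homogeneous for $f$. They form a $\Pi^0_1(Z_u)$ class, which contains $c$. By tameness there are $u'\le u$, a member $f$ of this class and a color $v$ such that $X_{u'}$ is $v$-homogeneous for $f$. Then $X_{u'}$ avoids $\gamma_v$, a contradiction.
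\end{proof}

A family $R$ is \emph{upward closed} if it contains all finite supersets of its members. For such an $R$ and a finite set $\rho$ we put $R/\rho=\{\sigma:\rho\cup\sigma\in R\}$.

\begin{proposition}\label{prop:sum}
Let $\beta$ be an atom at $s$ and let $R$ be an upward closed $Z_s$-c.e.\ family. Suppose that for every $\rho\in\beta$ the family $R/\rho$ includes an atom $\gamma_\rho$ at $s$. Then $R$ includes an atom at some $t\le s$.
\end{proposition}

\begin{proof}
Put
\[
\Gamma=\{(\rho,\sigma):\rho\in\beta,\ \sigma\in\gamma_\rho,\ \min\sigma>\mu(\max\rho)\}.
\]
By lemma \ref{lem:fusion} there is a $t\le s$ such that $\Gamma$ is the pointwise limit of uniformly $Z_t$-computable sets $\Gamma[z]$. Every $(\rho,\sigma)\in\Gamma$ has the $Z_t$-c.e.\ property
\begin{equation}\label{eq:ce}
\rho\in\beta,\quad\sigma\text{ is nonempty and small},\quad\rho<\sigma,\quad\rho\cup\sigma\in R.
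\end{equation}
Discard from $\Gamma[z]$ the pairs for which (\ref{eq:ce}) has not been verified by stage $z$, and those with $\max\sigma\ge z$. This does not change the limit. We define shapes at $t$ by
\[
\delta=\{(\rho,\sigma,\{z\}):(\rho,\sigma)\in\Gamma[z]\},\qquad
\delta_\rho=\{(\sigma,\{z\}):(\rho,\sigma)\in\Gamma[z]\}\quad(\rho\in\beta).
\]
All supports of members of $\delta$ belong to $R$. By (A1) for $\beta$ and the $\gamma_\rho$, every infinite $H\subseteq^*X_t$ with $\emptyset'\not\le_TZ_t\oplus H$ contains both components of some pair in $\Gamma$. Hence it contains the support of a member of $\delta$. By lemma \ref{lem:small} it suffices to show that $\delta$ is tame at $t$. We apply proposition \ref{prop:tame} twice.

(a)~Each $\delta_\rho$ is tame at $t$. Let $u\le t$ and let $f$ be any coloring of $\delta_\rho$ with finitely many colors. If $(\rho,\sigma)\in\Gamma$, then $f(\sigma,\{z\})$ is defined for almost all $z$. Apply lemma \ref{lem:liu} to each such $\sigma$ in turn, and then lemma \ref{lem:fusion}. This gives a state below $u$ such that, for each such $\sigma$, the color $f(\sigma,\{z\})$ has the same value $c(\sigma)$ for almost all $z$ in the set of the state. By (A2) for $\gamma_\rho$ we can pass to a state $u'$ and a color $v$ such that $c(\sigma)=v$ whenever $(\rho,\sigma)\in\Gamma$ and $\sigma\subseteq X_{u'}$.

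We check that $f$ is $v$-stable on $X=X_{u'}$. Let $A\subseteq X$ be finite and nonempty. Choose $m\ge\mu(\max A)$ so large that the following holds for all $\sigma\subseteq A$ and $z\in X\setminus[m]$: if $(\rho,\sigma)\in\Gamma[z]$, then $(\rho,\sigma)\in\Gamma$ and $f(\sigma,\{z\})=v$. Suppose that the support of $(\sigma,\{z\})\in\delta_\rho$ is contained in $A\cup(X\setminus[m])$ and meets both parts. Then $\min\sigma\in A$ and $z>m$. Since $\sigma$ is small, $\max\sigma\le m$, and so $\sigma\subseteq A$. Thus $f(\sigma,\{z\})=v$. By proposition \ref{prop:tame}, $\delta_\rho$ is tame.

(b)~The shape $\delta$ is tame at $t$. Let $u\le t$ and let $\calD$ be a class at $u$ of colorings of $\delta$. List $\beta$ without repetitions as $\rho_0,\rho_1,\dots$. We choose states $u\ge u_0\ge u_1\ge\cdots$, classes $\calD\supseteq\calD_0\supseteq\calD_1\supseteq\cdots$ with $\calD_j$ at $u_j$, and colors $c(\rho_j)$, such that every $f\in\calD_j$ satisfies
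\begin{equation}\label{eq:section}
f(\rho_j,\sigma,\{z\})=c(\rho_j)\quad\text{whenever }(\rho_j,\sigma,\{z\})\in\delta\text{ and }\sigma\cup\{z\}\subseteq X_{u_j}.
\end{equation}
To make the $j$-th choice, note that the colorings $f(\rho_j,\cdot,\cdot)$ of $\delta_{\rho_j}$, with $f$ in the previous class, form a class at the previous state, by compactness. So (a) gives $u_j$ and $c(\rho_j)$ such that (\ref{eq:section}) holds for some $f$ in the previous class. Let $\calD_j$ consist of all such $f$. By compactness there is an $f\in\bigcap_j\calD_j$.

By lemma \ref{lem:fusion} there is a state $u'$ below all $u_j$. Choose $\nu$ such that $X_{u'}\setminus[\nu(\max\rho_j)]\subseteq X_{u_j}$ for all $j$. This is possible because only finitely many $\rho_j$ have a given maximum. By (A2) for $\beta$ and point 2 of lemma \ref{lem:blocks}, there are a state below $u'$, with set $X\subseteq X_{u'}$, and a color $v$ such that
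\begin{itemize}
\item $c(\rho)=v$ for all $\rho\in\beta$ contained in $X$;
\item $y>\mu(x)$ implies $y>\nu(x)$ for all $x,y\in X$.
\end{itemize}

We check that $f$ is $v$-stable on $X$. Let $A\subseteq X$ be finite and nonempty. Choose $m$ above $\mu(x)$ and $\nu(x)$ for all $x\in A$, and so large that for $z>m$ the set $\Gamma[z]$ agrees with $\Gamma$ on pairs of subsets of $A$. Suppose that the support of $(\rho,\sigma,\{z\})\in\delta$ is contained in $A\cup(X\setminus[m])$ and meets both parts. Then $\min\rho\in A$ and $z>m$. By (\ref{eq:ce}), $\rho\in\beta$ and both $\rho$ and $\sigma$ are small. So $\rho\subseteq A$, and either $\sigma\subseteq A$ or $\min\sigma>m$. In the first case $(\rho,\sigma)\in\Gamma$, whence $\min\sigma>\mu(\max\rho)$. In both cases we get $\min\sigma>\nu(\max\rho)$. Now (\ref{eq:section}) applies and gives $f(\rho,\sigma,\{z\})=c(\rho)=v$. By proposition \ref{prop:tame}, $\delta$ is tame.
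\end{proof}

\section{Proof that cone avoidance implies PA avoidance}

In the previous section we obtained a supply of atoms. In this section we use it to divide the c.e.\ families into those that cannot be avoided without computing $\emptyset'$ and those that we can afford to avoid. This proves the statement displayed in the introduction. We then draw the conclusions for Ramsey-type problems and their finitizations.

\begin{theorem}\label{thm:core}
For every state $r$ there is a state $s\le r$ with $X_s\subseteq X_r$ such that every infinite $H\subseteq X_s$ with $\emptyset'\not\le_TZ_s\oplus H$ has an infinite subset $G$ for which $Z_r\oplus G$ is weak.
\end{theorem}

\begin{proof}
Let $\calR$ be the countable set of upward closed $Z_r$-c.e.\ families. It is closed under finite unions and under $R\mapsto R/\rho$. Go through $\calR$, and whenever the current family includes an atom at some state below the current state, pass to that state. By lemma \ref{lem:fusion} we get a $t\le r$ such that each $R\in\calR$ is of exactly one of two kinds. Either it includes an atom at $t$, and we call it \emph{positive}, or it includes no atom at any $u\le t$, and we call it \emph{null}.

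The empty family is null, and a member of $\calR$ included in a null family is null. For each $m$, the family of the finite sets with an element above $m$ is positive. A null family does not contain $\emptyset$, since otherwise it would contain all singletons. We need three more facts.

(a)~\emph{The union of two null families is null.} Suppose that $R\cup R'$ includes an atom $\beta$ at $t$. By (A2) there is a $u\le t$ such that the members of $\beta$ contained in $X_u$ all lie in $R$ or all lie in $R'$. They form an atom at $u$, so $R$ or $R'$ is not null.

(b)~\emph{There is an $s\le t$ such that, whenever $R$ is null and $S$ is positive, the family $\{\rho\in S:R/\rho\text{ is null}\}$ includes an atom at $s$.} By lemma \ref{lem:fusion} it suffices to achieve this for one pair $R,S$ below a given $u\le t$. Let $\beta\subseteq S$ be an atom at $t$, and color $\rho\in\beta$ according to whether $R/\rho$ is null. By (A2) there is a $u'\le u$ such that the color is constant on the atom $\beta'$ of members of $\beta$ contained in $X_{u'}$. If $R/\rho$ were positive for all $\rho\in\beta'$, then by proposition \ref{prop:sum} the family $R$ would include an atom at a state below $u'$. So $R/\rho$ is null for all $\rho\in\beta'$.

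For the third fact, let $\Phi$ be a functional, used with the oracle $Z_r$, and let $A$ be a finite set. Define members of $\calR$ by
\begin{align*}
D_n&=\{\rho: A\cup\sigma\text{ converges at }n\text{ for some }\sigma\subseteq\rho\text{ with }\sigma>A\},\\
W&=\{\rho: A\cup\sigma\text{ errs for some }\sigma\subseteq\rho\text{ with }\sigma>A\}.
\end{align*}

(c)~\emph{If every $D_n$ is positive, then $W$ is positive.} Let $D\in\calR$ be the family of all $\rho$ such that $\rho\in D_x$ for some $x\in\rho$. Then $D/\{x\}\supseteq D_x$ for every $x$. By proposition \ref{prop:sum}, applied to the atom of singletons, $D$ is positive. Let $\alpha\subseteq D$ be an atom at $t$. By (A2) there is a $u\le t$ such that the atom $\alpha'$ of members of $\alpha$ contained in $X_u$ is included in $W$ or disjoint from $W$. In the first case $W$ is positive.

In the second case, consider the sets $A\cup\sigma$ where $\sigma>A$ is contained in a member of $\alpha'$. They form a $Z_u$-c.e.\ family, and none of them errs. For every $n$ there is a $\rho\in\alpha'$ with $\min\rho\ge n$. As $\rho\in D$, one of our sets converges at some $x\ge n$, and hence at $n$. This contradicts point 1 of lemma \ref{lem:search}.

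Now take $s$ from (b), with $X_s\subseteq X_r$, and let $H\subseteq X_s$ be infinite with $\emptyset'\not\le_TZ_s\oplus H$. We build $G$ from pairs $(A,R)$, where $A\subseteq H$ is finite and $R$ is null, starting with $(\emptyset,\emptyset)$. We allow two moves. The first replaces $R$ by a larger null family. The second replaces $(A,R)$ by $(A\cup\sigma,R/\sigma)$, where $A<\sigma\subseteq H$ and $R/\sigma$ is null. If $(A',R')$ is reached from $(A,R)$ by such moves, then $R/(A'\setminus A)\subseteq R'$. Since $\emptyset\notin R'$, it follows that
\begin{equation}\label{eq:kept}
A'\setminus A\notin R.
\end{equation}

By (b) and (A1), for every positive $S$ there is a $\rho\in S$ with $\rho\subseteq H$ such that $R/\rho$ is null. Then $R/\sigma$ is null for every $\sigma\subseteq\rho$. Taking for $S$ the finite sets with an element above $A$, we see that $A$ can always be enlarged.

Given $\Phi$, form $D_n$ and $W$ for the current $A$. If some $D_n$ is null, we replace $R$ by $R\cup D_n$, which is null by (a). By (\ref{eq:kept}), no later stem converges at $n$. Otherwise $W$ is positive by (c). Taking $S=W$, we find a move of the second kind after which the stem errs. So we can arrange that the union $G$ of the stems is infinite and defeats every $\Phi$.
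\end{proof}

\begin{theorem}\label{thm:main}
Let $h$ be any computable function with $h\ge2$. A Ramsey-type problem admits cone avoidance if and only if it admits $\DNC_h$ avoidance. In particular, it admits cone avoidance if and only if it admits PA avoidance.
\end{theorem}

\begin{proof}
`$\rightarrow$':~We first take $O=\emptyset$. Let $Z$ be weak and let $(I,X)$ be a $Z$-computable instance. Apply theorem \ref{thm:core} to $r=(Z,X)$ to get $s$. The instance $(I,X_s)$ is $Z_s$-computable, and $\emptyset'\not\le_TZ_s$. By cone avoidance there is an $H\in\calH_I$ with $H\subseteq X_s$ and $\emptyset'\not\le_TZ_s\oplus H$. So $H$ has an infinite subset $G$ with $Z\oplus G$ weak. As $\calH_I$ is hereditary, $G$ is a solution of $(I,X)$.

For general $O$, the proof of theorem \ref{thm:core} relativizes word for word. Replace $\varphi_n$ by $\varphi^O_n$ and $\emptyset'$ by $O'$, and use only states $s$ with $O\le_TZ_s$.

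`$\leftarrow$':~Let $C\not\le_TZ$ and let a $Z$-computable instance be given. By the Posner--Robinson theorem there is an $O\ge_TZ$ with $O'\le_TC\oplus O$. The set $O$ computes no function that is $\DNC_h$ relative to $O$. So the instance has a solution $H$ such that $O\oplus H$ computes none either. Since $O'$ computes one, $C\not\le_TO\oplus H$.
\end{proof}

\begin{corollary}\label{cor:model}
There is an $\omega$-model $M$ of $\RCAzero+\neg\WWKL$ with the following properties.
\begin{enumerate}
\item Every Ramsey-type sentence that admits cone avoidance holds in $M$.
\item Every Ramsey-type sentence provable in $\WKLzero+\RT^2$ holds in $M$. The same is true with any set of $\Pi^1_2$ sentences that admit cone avoidance in place of $\RT^2$.
\item If the principle $\Pp$ of a local property admits cone avoidance, then its finitization $\FP$ holds in $M$.
\end{enumerate}
\end{corollary}

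\begin{proof}
1.~Let $h(n)=2^{n+2}$. There are countably many Ramsey-type sentences. Using theorem \ref{thm:main}, build a sequence $Z_0\le_TZ_1\le_T\cdots$ of weak sets such that, for each of these sentences that admits cone avoidance, every instance computable from some $Z_i$ has a solution computable from some $Z_j$. Let $M$ consist of the sets computable from some $Z_i$. It contains no $\DNC_h$ function, so $\WWKL$ fails in it.

2.~Let $C\not\le_TZ$. Iterating cone avoidance for $\WKL$ and for the other axioms, we get an $\omega$-model of the theory that contains $Z$ but not $C$. If a Ramsey-type sentence is provable in the theory, then this model contains a solution of each of its $Z$-computable instances. So the sentence admits cone avoidance, and point 1 applies.

3.~By point 3 of proposition \ref{prop:sandwich}, the Ramsey-type sentence $\Pp^*$ is provable in $\WKLzero+\Pp$. So it holds in $M$ by point 2. By point 2 of proposition \ref{prop:sandwich}, $\FP$ holds in $M$.
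\end{proof}

Proposition \ref{prop:sandwich}, theorem \ref{thm:counter} and corollary \ref{cor:model} now give the results announced in the introduction.

\begin{corollary}\mbox{}
\begin{enumerate}
\item No theory that proves $\RCAzero+\WWKL$ and is provable in $\WKLzero+\RT^2$ is axiomatized over $\RCAzero$ by Ramsey-type sentences. In particular this holds for $\WKLzero$.
\item Over $\RCAzero$, the principle $\FRT^2_2$ is strictly stronger than $\RT^2_2$ and strictly weaker than $\RT^2_2+\WKL$. Both separations hold in $\omega$-models.
\end{enumerate}
\end{corollary}

\begin{remark}
It matters that solutions are required inside \emph{every} infinite set. The infinite chains in a binary tree form a hereditary class, and their existence is equivalent to $\WKL$.

The new oracle $Z_s$ in theorem \ref{thm:core} cannot be dispensed with either. Let $B$ be a low set of PA degree, and let $\nu(x)$ be the first stage $\ge x$ at which a fixed computable approximation to $B$ is correct on $[x]$. Then $\nu\le_TB$, and every function above $\nu$ computes $B$. Consider the hereditary class of the infinite sets in which $x<y$ implies $\nu(x)<y$. Every infinite computable set has a low subset in this class, and yet every member of the class has PA degree.
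\end{remark}

\section{Historical comments on compactness in Ramsey theory}

The idea of asking only for an infinite set that is homogeneous for some member of a $\Pi^0_1$ class is due to Flood \cite{Flood}. His Ramsey-type K\"onig's lemma is essentially $\Pp^*$ for two-colorings of singletons, and he showed that it follows from $\RT^2_2$. Theorem \ref{thm:counter} and proposition \ref{prop:sandwich} show that the analogue for pairs does not. The graphs of lemma \ref{lem:simple} are built in the manner of Post's simple set.

Lemma \ref{lem:liu} is Liu's. Lemma \ref{lem:ultra} is an ultrafilter form of the partition genericity of Monin and Patey \cite{MP}, who used that notion to reprove Liu's theorems. Step (b) of proposition \ref{prop:tame} adapts Liu's device of crossing several members of a $\Pi^0_1$ class. Liu crosses partitions of $\N$. We cross colorings of tuples, which multiplies the stems, and the notion of a color being alive is what lets us make progress on all relevant stems at once. Lemma \ref{lem:fusion} combines the usual constructions of upper bounds, of cohesive sets and of jump inverses.

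Building a set from homogeneous blocks, and replacing an arbitrary coloring by a member of a $\Pi^0_1$ class when this fails, goes back to Wang \cite{Wang}. The analysis of tuples by small and large intervals is due to Cholak and Patey \cite{CP}. Patey \cite{PateyRL} concluded from it that his finite-dimensional statements compute only through the sparsity of their solutions, and that paper is the closest predecessor of theorem \ref{thm:main}. Theorem \ref{thm:core} can be read as a form of this conclusion for PA degrees and arbitrary hereditary classes. Its positive and null families are modeled on the accepting and rejecting sets of Nash-Williams, Galvin and Prikry.

Downey, Greenberg, Harrison-Trainor, Patey and Turetsky \cite{DGHPT} proved that, for arbitrary problems, cone avoidance is equivalent to the preservation of one hyperimmunity and to the preservation of one non-c.e.\ definition. The use of the Posner--Robinson theorem in the easy direction of theorem \ref{thm:main} follows them. PA avoidance cannot be added to their list, as $\WKL$ shows. Theorem \ref{thm:main} adds it for the problems of Ramsey type. It does not apply to principles such as the tree theorem or Hindman's theorem, whose solutions have a structure that an arbitrary infinite set need not support.

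\begin{thebibliography}{99}

\bibitem{CP} P.\ Cholak and L.\ Patey, Thin set theorems and cone avoidance, \emph{Trans.\ Amer.\ Math.\ Soc.} 373 (2020), 2743--2773.

\bibitem{DGHPT} R.\ Downey, N.\ Greenberg, M.\ Harrison-Trainor, L.\ Patey and D.\ Turetsky, Relationships between computability-theoretic properties of problems, arXiv:1903.04273.

\bibitem{Flood} S.\ Flood, Reverse mathematics and a Ramsey-type K\"onig's lemma, \emph{J.\ Symbolic Logic} 77 (2012), 1272--1280.

\bibitem{GK} J.\ Gaspar and U.\ Kohlenbach, On Tao's ``finitary'' infinite pigeonhole principle, \emph{J.\ Symbolic Logic} 75 (2010), 355--371.

\bibitem{JS} C.\ G.\ Jockusch, Jr.\ and R.\ I.\ Soare, $\Pi^0_1$ classes and degrees of theories, \emph{Trans.\ Amer.\ Math.\ Soc.} 173 (1972), 33--56.

\bibitem{Liu12} J.\ Liu, $\RT^2_2$ does not imply $\WKLzero$, \emph{J.\ Symbolic Logic} 77 (2012), 609--620.

\bibitem{Liu15} L.\ Liu, Cone avoiding closed sets, \emph{Trans.\ Amer.\ Math.\ Soc.} 367 (2015), 1609--1630.

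\bibitem{MP} B.\ Monin and L.\ Patey, Partition genericity and pigeonhole basis theorems, arXiv:2204.02705.

\bibitem{PateyThesis} L.\ Patey, \emph{The reverse mathematics of Ramsey-type theorems}, PhD thesis, 2016, arXiv:1601.04428.

\bibitem{PateyRL} L.\ Patey, Ramsey-like theorems and moduli of computation, arXiv:1901.04388.

\bibitem{Pelupessy} F.\ Pelupessy, On the ``finitary'' Ramsey's theorem, arXiv:1508.02013.

\bibitem{PR} D.\ B.\ Posner and R.\ W.\ Robinson, Degrees joining to $\mathbf{0}'$, \emph{J.\ Symbolic Logic} 46 (1981), 714--722.

\bibitem{SS} D.\ Seetapun and T.\ A.\ Slaman, On the strength of Ramsey's theorem, \emph{Notre Dame J.\ Formal Logic} 36 (1995), 570--582.

\bibitem{Simpson} S.\ G.\ Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{Tao} T.\ Tao, Soft analysis, hard analysis, and the finite convergence principle, blog post, 2007; reprinted in \emph{Structure and Randomness}, American Mathematical Society, 2008.

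\bibitem{Wang} W.\ Wang, Some logically weak Ramseyan theorems, \emph{Adv.\ Math.} 261 (2014), 1--25.

\end{thebibliography}

\end{document}
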